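\documentclass[11pt,leqno,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{\bf Dynamics near separatrices of the Euler equations on $\so(4)$: chaos outside the Manakov and product cases}
\author{Claude}
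\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Euler equations on $\so(4)$ with a real diagonal quadratic Hamiltonian. Besides the energy and the two Casimir functions, this system is known to have a fourth integral in the Manakov case and in the product case. We prove that in every other case it has positive topological entropy and no real-analytic fourth integral. No smallness or genericity of the coefficients is assumed. The chaotic orbits are found near separatrices of an Euler top, in level sets close to the one that contains these separatrices. In the most delicate case, the separatrices lie in the fixed plane of a $\mathbb{Z}_2$-symmetry and approach a saddle along nonleading directions. We also prove that a diagonal left-invariant metric on $SO(n)$, $n\geq 4$, with pairwise distinct coefficients either is a Manakov metric or has a geodesic flow of positive topological entropy.
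\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The goal of this paper is to decide which four-dimensional generalized rigid bodies with a diagonal inertia operator move chaotically. The motion is governed by the Euler equations on $\so(4)$ \cite{Arn66}, a system of six quadratic ODEs with six coefficients. On a regular common level of its two Casimir functions, the system is Hamiltonian with two degrees of freedom. Its integrability therefore depends on one more first integral, called a fourth integral. Such an integral is known in two cases. The first goes back to Frahm \cite{Fra75} and was extended to all dimensions by Manakov \cite{Man76}. The second is the product case, in which the system splits into two independent Euler tops.

The question whether there are further cases has mostly been studied by algebraic methods. Adler and van Moerbeke \cite{AvM82} and Haine \cite{Hai84} proved, for nondegenerate coefficients, that algebraic integrability, or even single-valuedness of the solutions in complex time, forces the Manakov relation. Polynomial and rational fourth integrals were investigated in \cite{MPS01,PS08,LYZ15}. Veselov \cite{Ves83} obtained a necessary condition for integrability from the splitting of separatrices. It leaves undecided a countable family of hypersurfaces in the space of coefficients, as well as various degenerate coefficients. To our knowledge, the list of cases with an analytic fourth integral has not been determined, and chaos has not been proved for all the coefficients outside the two known cases. We settle both questions for real coefficients.

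Our approach comes from the work of Bakrani \cite{Bak24} and of Bakrani, Lamb and Turaev \cite{BLT22} on four-dimensional systems with a first integral and a $\mathbb{Z}_2$-symmetry. There, a separatrix loop lies in the fixed plane of the symmetry. The dynamics in the nearby level sets is read off from two ingredients: the linear map that the loop induces in the directions transverse to the plane, and estimates for the long passage near the equilibrium. The Euler equations have four invariant planes of this kind, and the transverse linear equation along each separatrix can be solved. The four equations, together with a fifth one that appears when one of the two $\so(3)$-components of the momentum is small, are tied by a single algebraic identity. Because of this identity, outside the two known cases one of the five always produces chaos.

One application concerns geodesic flows. The Euler equations on $\so(n)$ contain those on $\so(4)$ as invariant subsystems, so our result applies to left-invariant metrics on $SO(n)$ for every $n\geq 4$.

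\subsection{Problem setting and results}

Let $\lambda_{ij}=\lambda_{ji}$, $1\leq i\neq j\leq n$, be real numbers. For $x=(x_{ij})\in\so(n)$, put $\lambda(x)=(\lambda_{ij}x_{ij})$, and consider
\begin{equation}\label{eq:son}
\dot x=[x,\lambda(x)],\qquad H=\tfrac12\sum_{i<j}\lambda_{ij}x_{ij}^2 .
\end{equation}
For $n=4$, set $M=(x_{32},x_{13},x_{21})$, $p=(x_{14},x_{24},x_{34})$, $a=(\lambda_{23},\lambda_{13},\lambda_{12})$ and $c=(\lambda_{14},\lambda_{24},\lambda_{34})$. With $A=\diag a$ and $C=\diag c$, system \eqref{eq:son} becomes
\begin{equation}\label{eq:so4}
\dot M=M\times AM+p\times Cp,\qquad \dot p=p\times AM+M\times Cp .
\end{equation}
Its first integrals are $H$ and the Casimir functions $I=|M|^2+|p|^2$ and $J=M\cdot p$. A common level of $I$ and $J$ with $|J|<I/2$ is a symplectic manifold $S^2\times S^2$, which we call a \emph{leaf}. A \emph{fourth integral} is a first integral $F$ on $\R^6$ with $dF\wedge dH\wedge dI\wedge dJ\not\equiv0$. The \emph{Manakov polynomial} is
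\begin{equation}\label{eq:m}
m=\sum_{\rm cyc}a_1c_1(a_2+c_2-a_3-c_3),
\end{equation}
where the sum is over the cyclic permutations of the indices $1,2,3$. The following is classical.

\begin{theorem}[\cite{Man76,AvM82}, see also \cite{PS08}]\label{thm:known}
Suppose that the $\lambda_{ij}$ are not all equal. If $m=0$ (the Manakov case) or $a=c$ (the product case), then system \eqref{eq:so4} has a polynomial fourth integral.
\end{theorem}

Our only hypotheses are that neither of these cases occurs.

\begin{assumption}\label{as:1}
$m\neq0$.
\end{assumption}

\begin{assumption}\label{as:2}
$a\neq c$.
\end{assumption}

We call system \eqref{eq:so4} \emph{chaotic} if some level of $H$ in some leaf contains a compact invariant set that has no equilibria and on which the flow has positive topological entropy. Our first main result is the following.

\begin{maintheorem}\label{thm:A}
Suppose that Assumptions \ref{as:1} and \ref{as:2} hold. Then
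\begin{enumerate}[(i)]
\item system \eqref{eq:so4} is chaotic;
\item system \eqref{eq:so4} has no real-analytic fourth integral.
\end{enumerate}
\end{maintheorem}

Thus the list in Theorem \ref{thm:known} is complete for real coefficients. We do not claim that every leaf is chaotic.

The leaf $\{I=1,J=0\}$ has the symmetry $p\mapsto-p$. Its fixed set $\{p=0\}$ carries an Euler top, whose separatrices join two saddles. For an open set of coefficients, these separatrices approach the saddles along the nonleading directions. The analogous situation for homoclinic loops is described by the next theorem, which motivates our construction but is not used in the proofs.

\begin{theorem}[\cite{Bak24}]\label{thm:Bak}
Consider a smooth $\mathbb{Z}_2$-equivariant system in $\R^4$ with a first integral $H$ that has a nondegenerate critical point at a saddle $O$ with real eigenvalues. Suppose that the fixed set of the symmetry is a plane tangent to the nonleading directions, and that it contains a figure-eight of transverse homoclinic loops. Suppose that the linear parts of the two global maps have no zero entries. Then, for $h\neq H(O)$ close to $H(O)$, the only orbits in $\{H=h\}$ that stay near the figure-eight for all time are one or two saddle periodic orbits.
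\end{theorem}

One should therefore not expect chaos near such separatrices as long as $J=0$. We move off the symmetric level in the direction of the second integral $J$ as well. We show that, for a suitable value of $H$, orbits can then follow the separatrices in an arbitrary order (Proposition \ref{prop:saddle}). This is a relative of the orbit-flip mechanism of Turaev \cite{Tur01}. Our proof also covers a zero leading eigenvalue, which is needed in order to reach all the coefficients.

We now turn to arbitrary $n$. The coefficients are said to be of \emph{Manakov type} if
\begin{equation}\label{eq:manakov}
\lambda_{ij}=\frac{y_i-y_j}{t_i-t_j}
\end{equation}
for some real $y_1,\dots,y_n$ and pairwise distinct real $t_1,\dots,t_n$. System \eqref{eq:son} is then completely integrable \cite{Man76,MF78}. Our second main result is a converse.

\begin{maintheorem}\label{thm:B}
Let $n\geq4$, and suppose that the $\lambda_{ij}$, $i<j$, are pairwise distinct and not of Manakov type. Then system \eqref{eq:son} has a compact invariant set of positive topological entropy. If all $\lambda_{ij}$ are positive, the geodesic flow of the corresponding left-invariant metric on $SO(n)$ has positive topological entropy.
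\end{maintheorem}

In Section \ref{sec:normal} we put the system into two normal forms and derive the transverse equation along a separatrix. Section \ref{sec:local} describes the trajectories near the equilibrium. In Section \ref{sec:A} we state three criteria for chaos and deduce Theorem \ref{thm:A} from them. The criteria are proved in Section \ref{sec:maps}, and Theorem \ref{thm:B} in Section \ref{sec:B}.

\section{Normal forms}\label{sec:normal}

Three operations do not affect whether the system is chaotic: relabelling the indices $1,\dots,4$, adding a constant to all $\lambda_{ij}$, and multiplying all $\lambda_{ij}$ by a nonzero constant. Put
\[
\alpha=\tfrac12(a+c),\qquad \beta=\tfrac12(a-c),\qquad
V(t)=(t_1-t_2)(t_2-t_3)(t_1-t_3)=\sum_{\rm cyc}t_1^2(t_2-t_3).
\]
We regard the $\lambda_{ij}$ as labels on the edges of a tetrahedron, so that $a_i$ and $c_i$ label opposite edges. The four \emph{faces} are
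\[
F_1=(a_1,a_2,a_3),\quad F_2=(c_1,a_2,c_3),\quad F_3=(c_1,c_2,a_3),\quad F_4=(a_1,c_2,c_3).
\]
Each face corresponds to an invariant subalgebra $\so(3)$, on which the system is an Euler top. The faces are the triples $(\alpha_i+\epsilon_i\beta_i)$ with $\epsilon_i=\pm1$ and $\epsilon_1\epsilon_2\epsilon_3=1$. Hence
\[
m=2V(\alpha)-2\sum_{\rm cyc}\beta_1^2(\alpha_2-\alpha_3),\qquad
\sum_{j=1}^4V(F_j)=4V(\alpha)+4\sum_{\rm cyc}\beta_1^2(\alpha_2-\alpha_3).
\]
This gives the identity mentioned in the Introduction:
\begin{equation}\label{eq:sum}
\sum_{j=1}^4V(F_j)=8V(\alpha)-2m .
\end{equation}
Whenever the denominators are nonzero, define
\begin{equation}\label{eq:DN}
\Delta(F)=\frac{m}{V(F)},\qquad N=1-\frac{m}{2V(\alpha)} .
\end{equation}
A relabelling permutes the pairs $(a_i,c_i)$ and interchanges $a_i$ and $c_i$ in an even number of them. It multiplies $m$, $V(\alpha)$ and the $V(F)$ by one and the same sign. Thus $\Delta(F)$ and $N$ are invariant under the three operations.

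A face with $V(F)\neq0$ has a \emph{middle edge}, namely the one whose label lies between the other two. We call $F$ \emph{elliptic} if its middle edge is strictly the largest or strictly the smallest edge of the other face that contains it.

\begin{lemma}[Normal form at a face]\label{lem:face}
A face $F$ with $V(F)\neq0$ can be brought to the position $F_1$, with
\begin{equation}\label{eq:face}
a=(-k,0,l),\qquad c=(l',w,-k'),\qquad k,l>0,\quad kl=1 .
\end{equation}
It is elliptic if and only if $k'l'<0$. Moreover,
\begin{gather}
m=w(lk'-kl')+kl(k'+l')-k'l'(k+l)=kl'(l-k'-w)+lk'(w+k-l'),\label{eq:mface}\\
\begin{aligned}
V(F_1)&=-kl(k+l), & V(F_3)&=(l-l')(w-l')(w-l),\\
V(F_2)&=k'l'(k'+l'),\qquad & V(F_4)&=(k-k')(w+k')(w+k),
\end{aligned}\label{eq:Vface}\\
8V(\alpha)=(w+k-l')(w+k'-l)(k-k'+l-l').\label{eq:Valpha}
\end{gather}
These formulas hold for arbitrary real $k,l,k',l',w$.
\end{lemma}

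\begin{proof}
Relabel so that $F=F_1$ and $a_1<a_2<a_3$, subtract $a_2$, and rescale. The formulas follow by substitution.
\end{proof}

Assume \eqref{eq:face}, and write $p=\sqrt\eps\,P$. On the leaf $\{I=1,J=\sqrt\eps\}$ the system becomes
\begin{equation}\label{eq:MP}
\dot M=M\times AM+\eps P\times CP,\qquad \dot P=P\times AM+M\times CP,
\end{equation}
with $|M|^2+\eps|P|^2=1$, $M\cdot P=1$ and $2H=M\cdot AM+\eps P\cdot CP$. This makes sense for $\eps=0$ too. In that case $M$ is an Euler top with saddles $\pm e_2$, where $e_1,e_2,e_3$ is the standard basis. One of its separatrices is
\begin{equation}\label{eq:Gamma}
\Gamma(t)=\sech t\;\bu+\tanh t\;e_2,\qquad \bu=(s_1,0,s_3),\quad s_1=\sqrt{\tfrac{l}{k+l}},\quad s_3=-\sqrt{\tfrac{k}{k+l}} .
\end{equation}
Let $\rho_i$ change the sign of the $i$-th components of both $M$ and $P$. Each $\rho_i$ is a time-reversing symmetry, so the products $\rho_i\rho_j$ are symmetries. The other three separatrices are the images of $\Gamma$ under these products.

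Put $\bn=(s_3,0,-s_1)$ and $\bt(t)=\tanh t\,\bu-\sech t\,e_2$, and define
\[
f=\bu\cdot C\bu,\qquad g=\bu\cdot C\bn=-\frac{k'+l'}{k+l},\qquad d=\bn\cdot C\bn=\frac{kl'-lk'}{k+l}.
\]
Then $g^2-fd=k'l'$, and \eqref{eq:mface} gives $\Delta:=\Delta(F_1)=g+k'l'+dw$.

\begin{lemma}[Transverse equation]\label{lem:transverse}
Let $\eps=0$ and $M=\Gamma(t)$, and write $P=\Gamma+\zeta\bt+\eta\bn$. Then
\begin{equation}\label{eq:zetaeta}
\begin{aligned}
\dot\zeta&=-g(\zeta\tanh t+\sech t)-d\eta,\\
\dot\eta&=(f\tanh^2t+w\sech^2t)\zeta+g\eta\tanh t+(f-w)\sech t\tanh t .
\end{aligned}
\end{equation}
Consequently,
\begin{equation}\label{eq:PT}
\ddot\zeta=(k'l'-\Delta\sech^2t)\,\zeta+\Delta\sech t\tanh t ,
\end{equation}
and \eqref{eq:PT} is equivalent to \eqref{eq:zetaeta} if $d\neq0$. The reversing symmetry $\rho_2$ acts by $(\zeta,\eta)(t)\mapsto(-\zeta,\eta)(-t)$.
\end{lemma}

\begin{proof}
The frame $(\Gamma,\bt,\bn)$ is orthonormal and positively oriented, with $\dot\Gamma=-\sech t\,\bt$ and $\dot\bt=\sech t\,\Gamma$. Also $A\Gamma=\sech t\,\bn$. Therefore $\dot P-P\times A\Gamma=\dot\zeta\bt+\dot\eta\bn$, and this must equal $\Gamma\times CP$. We get $\dot\zeta=-\bn\cdot CP$ and $\dot\eta=\bt\cdot CP$, which is \eqref{eq:zetaeta}. Differentiating the first equation, we find that $\eta$ cancels and \eqref{eq:PT} remains. The last claim follows from $\rho_2\Gamma(-t)=\Gamma(t)$ and $\rho_2\bt(-t)=-\bt(t)$.
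\end{proof}

\begin{remark}\label{rem:zeta0}
Suppose $k'l'<1$. Solutions of the homogeneous part of \eqref{eq:PT} grow and decay more slowly than $e^{\pm t}$. By variation of constants from $+\infty$, equation \eqref{eq:PT} has a unique solution $\zeta_0$ that is $O(e^{-t})$ as $t\to+\infty$. Let $\varphi$ be the homogeneous solution with $\varphi(0)=0$ and $\dot\varphi(0)=1$. Integration by parts gives
\begin{equation}\label{eq:zeta0}
\zeta_0(0)=\Delta\int_0^\infty\varphi(t)\sech t\tanh t\,dt .
\end{equation}
The number $\Delta$ also determines the exponents of the homogeneous equation at the complex poles of $\Gamma$. Exponents of this kind are the basic tool in \cite{AvM82,Hai84}.
\end{remark}

The second normal form uses the splitting $\so(4)=\so(3)\oplus\so(3)$. We regard $\alpha$ and $\beta$ also as diagonal matrices.

\begin{lemma}[Normal form with two tops]\label{lem:tops}
Suppose $V(\alpha)\neq0$, and normalize the coefficients so that $\alpha_1<\alpha_2=0<\alpha_3$ and $\alpha_1\alpha_3=-1$. Put $S=M+p$ and $\eps U=M-p$. On the leaf $|S|=|U|=1$,
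\begin{equation}\label{eq:SU}
\dot S=S\times(\alpha S+\eps\beta U),\qquad \dot U=U\times(\beta S+\eps\alpha U),
\end{equation}
and $2H=\frac12S\cdot\alpha S+\eps S\cdot\beta U+\frac12\eps^2U\cdot\alpha U$. For $\eps=0$, the equation for $S$ has the separatrix \eqref{eq:Gamma} with $k=-\alpha_1$ and $l=\alpha_3$. Moreover,
\begin{equation}\label{eq:N}
N=b^2-\beta_2^2,\qquad\text{where}\quad b=(\beta_1^2s_1^2+\beta_3^2s_3^2)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Add and subtract the two equations in \eqref{eq:so4}. Formula \eqref{eq:N} follows from $N=\sum_{\rm cyc}\beta_1^2(\alpha_2-\alpha_3)/V(\alpha)$.
\end{proof}

The maps $\rho_i$ act on $(S,U)$ in the same way as on $(M,P)$.

\section{Trajectories near the equilibrium $O$}\label{sec:local}

For $\eps=0$, both \eqref{eq:MP} and \eqref{eq:SU} are skew products over an Euler top on the unit sphere. Let $\Lambda_\pm$ be the fibres over $\pm e_2$, and let $\Sigma$ be the fibre over $\Gamma(0)$. For small $\eps$, consider the cross-section $\{M_2=0\}$ (resp. $\{S_2=0\}$) near a compact part of $\Sigma$. Since $\Gamma(0)$ is a regular point of the Euler top, a point of this cross-section is determined by the value of $H$ and by its coordinates in the fibre. For \eqref{eq:MP}, we take the coordinates $(\zeta,\eta)=(-P_2,P\cdot\bn)$.

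Let $O$ be the equilibrium $(M,P)=(e_2,e_2)$ of \eqref{eq:MP} for $\eps=0$. Near $\Lambda_+$ we use the coordinates $X=(M_1,M_3)$ and $Y=(P_1,P_3)$, and we identify vectors orthogonal to $e_2$ with vectors in $\R^2$. The two constraints determine $M_2$ and $P_2$ as smooth functions of $|X|^2+\eps|Y|^2$, $X\cdot Y$ and $\eps$. For small $X$ and bounded $Y$, we obtain
\begin{equation}\label{eq:local}
\begin{aligned}
\dot X&=\mathcal AX+O(|X|^3+\eps|X|+\eps|Y|),\qquad & \mathcal A&=\begin{pmatrix}0&l\\k&0\end{pmatrix},\\
\dot Y&=\mathcal BY+O(|X|+\eps|Y|), & \mathcal B&=\begin{pmatrix}0&-k'\\-l'&0\end{pmatrix}.
\end{aligned}
\end{equation}
If $H_\eps$ denotes the value of $H$ at $X=Y=0$, then
\begin{equation}\label{eq:Hlocal}
2(H-H_\eps)=-kX_1^2+lX_3^2+\eps Q(Y)+\eps\,O(|X|^2+|X||Y|+\eps|Y|^2),
\end{equation}
where $Q(Y)=l'Y_1^2-k'Y_3^2$. Here and below, the components of $X$ and $Y$ keep the indices $1$ and $3$. The eigenvalues of $O$ are $\pm1$ and $\pm\sqrt{k'l'}$.

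We treat two situations. In the first, we consider system \eqref{eq:SU}, or system \eqref{eq:MP} with $k'l'<0$. For $\eps=0$, the flow on $\Lambda_\pm$ then consists of isometries of a suitable metric, while the normal exponents are $\pm1$. By Fenichel's theorems \cite{Fen71,Fen77}, compact parts of $\Lambda_\pm$ persist as locally invariant normally hyperbolic manifolds $\Lambda_\pm^\eps$. For small $\eps$, these manifolds and their strong stable and unstable fibres have any prescribed finite smoothness, jointly in the base point and in $\eps$.

\begin{lemma}[Case of bounded motion in the fibres]\label{lem:periodic}
Suppose that, for some constants $h_\eps$ and an integer $r\geq1$, the restriction of $(H-h_\eps)/\eps^r$ to $\Lambda^\eps_\pm$ converges in $C^1$ to a function $K_\pm$. Let $\gamma_\pm$ be closed components of regular levels $\{K_\pm=E\}$, with the same $E$. Let $\gamma^s$ (resp. $\gamma^u$) be the curve of points in $\Sigma$ whose orbits for $\eps=0$ approach $\gamma_+$ as $t\to+\infty$ (resp. $\gamma_-$ as $t\to-\infty$). Then the following hold for small $\eps>0$.
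\begin{enumerate}[(i)]
\item The level $\{H=h_\eps+\eps^rE\}$ contains hyperbolic periodic orbits $L_\pm$ close to $\gamma_\pm$. The traces of $W^s(L_+)$ and $W^u(L_-)$ on the cross-section tend to $\gamma^s$ and $\gamma^u$ in $C^1$.
\item If $\gamma^s$ and $\gamma^u$ have a transverse intersection, and one of $\rho_1$, $\rho_3$ preserves both $\gamma_+$ and $\gamma_-$, then the system is chaotic.
\end{enumerate}
\end{lemma}

In the second situation, we consider \eqref{eq:MP} with
\begin{equation}\label{eq:nonleading}
l'>0,\qquad k'\geq0,\qquad \nu:=\sqrt{k'l'}<1 .
\end{equation}
Then $\Gamma$ enters $O$ along a nonleading direction. The vector $y=(\nu/l',1)$ satisfies $\mathcal By=-\nu y$. Along $\Gamma$ we have $\dot Y=(\mathcal B+O(e^{-2t}))Y+O(e^{-t})$. Hence, for each $\xi\in\R$, there is a unique solution $P_\xi$ along $\Gamma$ with $\Gamma\cdot P_\xi=1$ and
\begin{equation}\label{eq:Pxi}
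Y(t)=\xi e^{-\nu t}y+O(e^{-t})\qquad\text{as } t\to+\infty .
\end{equation}

As in Shilnikov's boundary value problem \cite{Shi67,Bak24}, we label a passage near $O$ by its duration $2\tau$, an incoming amplitude $\xi_-$ and an outgoing amplitude $\xi_+$. There are two types of passage, $i=1$ and $i=3$. Put $\sigma_1=1$ and $\sigma_3=-1$. Let
\[
X^0(t)=2e^{-\tau}\left(e^{-t}\bu+e^{t}\rho_i\bu\right),
\]
which solves $\dot X=\mathcal AX$. Let $Y^0$ be the solution of $\dot Y=\mathcal BY$ with $Y_3^0(-\tau)=\xi_-$ and $Y_3^0(\tau)=\sigma_i\xi_+$. Explicitly, $Y_1^0=-\dot Y_3^0/l'$ and
\begin{equation}\label{eq:Y0}
Y_3^0(t)=\frac{\xi_-+\sigma_i\xi_+}{2}\,\frac{\cosh\nu t}{\cosh\nu\tau}-\frac{\xi_--\sigma_i\xi_+}{2}\,\frac{\sinh\nu t}{\sinh\nu\tau}.
\end{equation}
For $\nu=0$, such expressions are understood as limits. The \emph{passage} $z(t)=z(t;i,\tau,\xi_-,\xi_+)$ is the solution of \eqref{eq:MP} with $(X,Y)=(X^0(0),Y^0(0))$ at $t=0$. Finally, put $W(\tau)=\nu^2/\sinh^2\nu\tau$, and let $\tau_\eps$ be the large root of
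\[
e^{-2\tau}=\eps W(\tau).
\]
Since $\nu<1$, we have $\tau_\eps\to\infty$ and $\tau_\eps=O(|\log\eps|)$ as $\eps\to0$.

\begin{lemma}[Case of nonleading separatrices]\label{lem:passage}
Assume \eqref{eq:nonleading}, and fix $L>0$. As $\eps\to0$, the following hold uniformly for $|\tau-\tau_\eps|\leq L$ and for $\xi_\pm$ and $s$ in bounded sets:
\begin{equation}\label{eq:limits}
z(-\tau+s)\to(\Gamma,P_{\xi_-})(s),\qquad z(\tau+s)\to\rho_i(\Gamma,P_{\xi_+})(-s),
\end{equation}
\begin{equation}\label{eq:energy}
2\big(H(z)-H_\eps\big)=\eps W(\tau)\Big[\frac{16\sigma_i}{k+l}\,e^{-2(1-\nu)(\tau-\tau_\eps)}+q+o(1)\Big],
\end{equation}
where
\[
q=\frac{(\xi_--\sigma_i\xi_+)^2-(\xi_-+\sigma_i\xi_+)^2\tanh^2\nu\tau}{4l'} .
\]
Moreover, there is a constant $s_0$ such that $M$ stays near $e_2$ for $|t|\leq\tau-s_0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:periodic}]
For small $\eps$, the level of $H$ meets $\Lambda^\eps_\pm$ in a closed invariant curve $L_\pm$ that is $C^1$-close to $\gamma_\pm$. On this curve $dH\neq0$. Since the flow on the leaf is Hamiltonian, the curve has no equilibria and is a periodic orbit. Normal hyperbolicity makes it hyperbolic in its level set. The manifolds $W^s(L_+)$ and $W^u(L_-)$ are the unions of the strong fibres over $L_+$ and $L_-$. The smooth dependence of these fibres on $\eps$ gives (i).

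Under the hypotheses of (ii), there is thus a transverse heteroclinic orbit from $L_-$ to $L_+$. The reversing symmetry $\rho_1$ or $\rho_3$ carries $\Gamma$ to a separatrix from $e_2$ to $-e_2$. It carries $\gamma^s$ and $\gamma^u$ to the corresponding limit curves for that separatrix, which therefore also cross transversely. So there is a transverse heteroclinic orbit from $L_+$ to $L_-$ as well. By the Smale--Birkhoff theorem, this cycle produces a horseshoe.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:passage}]
The map $\rho_i$ sends the initial point of a passage to the initial point of the passage with $\xi_-$ and $\xi_+$ interchanged. So it suffices to consider $t\geq0$.

There is a constant $K$ such that $|X^0(t)|\leq Ke^{t-\tau}$ and $|Y^0(t)|\leq Ke^{\nu(t-\tau)}$ on $[0,\tau]$. Also $\|e^{\mathcal At}\|\leq C_0e^t$ and $\|e^{\mathcal Bt}\|\leq C_0(1+t)e^{\nu t}$ for $t\geq0$. Consider an interval $[0,t_1]\subset[0,\tau-s_0]$ on which
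\begin{equation}\label{eq:boot}
|X(t)|\leq(K+1)e^{t-\tau},\qquad |Y(t)|\leq(K+1)e^{\nu(t-\tau)} .
\end{equation}
On this interval, variation of constants in \eqref{eq:local} gives
\begin{equation}\label{eq:errors}
\begin{aligned}
|X(t)-X^0(t)|&\leq C_1e^{t-\tau}\big(e^{2(t-\tau)}+\eps\tau+\eps e^{(1-\nu)\tau}\big),\\
|Y(t)-Y^0(t)|&\leq C_1\big(e^{t-\tau}+\eps\tau^2e^{\nu(t-\tau)}\big),
\end{aligned}
\end{equation}
with $C_1$ independent of $s_0$ and $\eps$. We have $e^{-\nu\tau}=O(\tau\sqrt W)$, and $e^{-2\tau}$ is comparable to $\eps W$. Hence $\eps e^{(1-\nu)\tau}=O(\tau\sqrt\eps)\to0$. For large $s_0$ and small $\eps$, the bounds \eqref{eq:errors} therefore improve \eqref{eq:boot} strictly. So both hold on all of $[0,\tau-s_0]$.

By \eqref{eq:Y0}, $Y^0(\tau+s)-\xi_+e^{\nu s}\rho_iy\to0$ for each fixed $s$. Take a sequence $\eps\to0$ along which $\xi_\pm$ and $z(\tau-s_0)$ converge. The limit of $z(\tau+s)$ is a solution of \eqref{eq:MP} with $\eps=0$. By \eqref{eq:errors}, it satisfies
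\[
X(s)=2e^s\rho_i\bu+O(e^{3s}),\qquad Y(s)=\xi_+e^{\nu s}\rho_iy+O(e^s)\qquad\text{as } s\to-\infty .
\]
The first relation forces $M(s)=\rho_i\Gamma(-s)$. By the uniqueness in \eqref{eq:Pxi}, the second then forces $P(s)=\rho_iP_{\xi_+}(-s)$. This proves \eqref{eq:limits}.

We evaluate \eqref{eq:Hlocal} at $t=0$. There, $-kX_1^2+lX_3^2=16\sigma_ie^{-2\tau}/(k+l)$, and \eqref{eq:Y0} gives $Q(Y)=Wq$. Since $|X|=O(\sqrt{\eps W})$ and $|Y|=O(\tau\sqrt W)$, the remainder is $o(\eps W)$. Finally, $W(\tau_\eps)/W(\tau)=e^{2\nu(\tau-\tau_\eps)}(1+o(1))$. This gives \eqref{eq:energy}.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

The proof rests on three criteria, whose proofs we postpone to Section \ref{sec:maps}.

\begin{proposition}\label{prop:tops}
Suppose $V(\alpha)\neq0$, and label the indices so that $\alpha_2$ lies between $\alpha_1$ and $\alpha_3$. System \eqref{eq:so4} is chaotic if $\beta_2\neq0$ and $N$ is not the square of an odd integer. It is also chaotic if $\beta_2=0$ and $0<N<1$.
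\end{proposition}

\begin{proposition}\label{prop:centre}
If there is an elliptic face with $\Delta<6$ and $\Delta\neq0$, then system \eqref{eq:so4} is chaotic.
\end{proposition}

\begin{proposition}\label{prop:saddle}
Suppose that a face in the normal form \eqref{eq:face} satisfies
\[
\Delta<0,\qquad k',l'\geq0,\qquad k'l'<1,\qquad d\neq0 .
\]
Then, for each small $\eps>0$, some level of $H$ in the leaf $\{I=1,J=\sqrt\eps\}$ contains orbits that follow the four separatrices of this face in any prescribed admissible order. In particular, system \eqref{eq:so4} is chaotic.
\end{proposition}

An order is admissible if each separatrix starts at the saddle where the preceding one ends.

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
We have $m\neq0$ and $\beta\neq0$, and we may assume that Proposition \ref{prop:tops} does not apply. If $V(\alpha)\neq0$, then $N\neq1$. If, in addition, $\beta_i=0$ for the index $i$ of the middle $\alpha_i$, then $N>0$ by \eqref{eq:N}. So one of the following holds:
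\begin{enumerate}[(a)]
\item $V(\alpha)=0$;
\item $N\geq9$;
\item $N>1$, and $\beta_i=0$ for the index $i$ of the middle $\alpha_i$.
\end{enumerate}
In each case $V(\alpha)/m\leq0$. By \eqref{eq:sum}, $\sum_jV(F_j)/m\leq-2$, so some face has $\Delta<0$. Bring it to the normal form \eqref{eq:face}. Then
\[
m>0,\qquad V(\alpha)\leq0 .
\]
If $k'l'<0$, Proposition \ref{prop:centre} applies. So assume $k'l'\geq0$.

\emph{Step 1: we have $k',l'\geq0$.} Suppose that $k',l'\leq0$. Then $k-k'+l-l'>0$, and \eqref{eq:Valpha} gives $l'-k\leq w\leq l-k'$. The second expression in \eqref{eq:mface} now gives $m\leq0$, a contradiction. In particular, $(k',l')\neq(0,0)$.

\emph{Step 2: we may assume $l'\leq l$ and $k'\leq k$.} If $l'>l$ and $w<l$, then $V(F_3)<0$ by \eqref{eq:Vface}. The middle edge of $F_3$ is $l$, which is the largest edge of $F_1$. So $F_3$ is elliptic with $\Delta(F_3)<0$, and Proposition \ref{prop:centre} applies. In the same way, it applies to $F_4$ if $k'>k$ and $w>-k$. If neither of these holds, but $l'>l$ or $k'>k$, only two possibilities remain.
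\begin{itemize}
\item $l'>l$, $w\geq l$ and $k'\leq k$. Then $m$ is decreasing in $w$, so it is at most its value at $w=l$. This value is $(l-l')k'(k+l)\leq0$.
\item $k'>k$, $w\leq-k$ and $l'\leq l$. Then $m$ is increasing in $w$, so it is at most its value at $w=-k$. This value is $(k-k')l'(k+l)\leq0$.
\end{itemize}
Both contradict $m>0$.

\emph{Step 3: the case $d\neq0$.} We have $(k',l')\neq(k,l)$, since otherwise $m=0$. Hence $k'l'<kl=1$, and Proposition \ref{prop:saddle} applies.

\emph{Step 4: the case $d=0$.} Now $(k',l')=\nu(k,l)$ with $0<\nu<1$, and $m=\nu(1-\nu)kl(k+l)$. We claim that
\begin{equation}\label{eq:half}
\frac{V(F_3)+V(F_4)}{m}>\frac12 .
\end{equation}
In cases (a) and (b), \eqref{eq:sum} and \eqref{eq:DN} give $\sum_jV(F_j)/m\geq-5/2$. On the other hand,
\[
\frac{V(F_1)+V(F_2)}{m}=-\frac{1-\nu^3}{\nu(1-\nu)}=-\Big(1+\nu+\frac1\nu\Big)<-3 .
\]
This gives \eqref{eq:half}. In case (c), $V(\alpha)<0$, so $l'-k<w<l-k'$. Since $2\alpha=(l'-k,w,l-k')$, the middle entry is $\alpha_2$, and so $w=-2\beta_2=0$. The left side of \eqref{eq:half} then equals $(k^3+l^3)/(kl(k+l))\geq1$. This proves the claim.

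By \eqref{eq:half}, one of $F_3$, $F_4$ has $0<\Delta<4$. If it is $F_3$, then $V(F_3)>0$, so $w\notin[l',l]$. The middle edge of $F_3$ is then $l'$ or $l$, which is the largest edge of $F_2$ or of $F_1$, respectively. If it is $F_4$, then $w\notin[-k,-k']$. The middle edge is $-k'$ or $-k$, which is the smallest edge of $F_2$ or of $F_1$, respectively. In either case the face is elliptic, and Proposition \ref{prop:centre} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
The argument is standard (cf. \cite{Mos73}). Near the set given by (i), the common level of $I$, $J$ and $H$ is a smooth three-dimensional manifold. A smooth three-dimensional flow with positive entropy on a compact invariant set without equilibria has a hyperbolic periodic orbit with a transverse homoclinic orbit. This is Katok's theorem \cite{Kat80}; see \cite{LY12} for flows. Both orbits persist for nearby values of $(I,J,H)$.

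Take an analytic cross-section to the periodic orbit, with coordinates $(I,J,H,q)$, where $q$ ranges over a disc. Let $F$ be an analytic first integral. For fixed $(I,J,H)$, the function $F$ is constant on the unstable manifold of the periodic orbit. By the $\lambda$-lemma, this manifold meets the disc in infinitely many disjoint arcs that accumulate on an arc. Hence $F$ does not depend on $q$. Thus $dF\wedge dH\wedge dI\wedge dJ$ vanishes on an open subset of $\R^6$, and therefore everywhere.
\end{proof}

\section{The Poincar\'e maps and the proofs of Propositions \ref{prop:tops}--\ref{prop:saddle}}\label{sec:maps}

We begin with the nonleading case.

\begin{proof}[Proof of Proposition \ref{prop:saddle}]
Since $d\neq0$, one of $k'$, $l'$ is positive. Changing the sign of all the coefficients and interchanging the indices $1$ and $3$ replaces $(k,l,k',l')$ by $(l,k,l',k')$. So we may assume \eqref{eq:nonleading}.

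\emph{The global map.} Let $(\zeta_\xi,\eta_\xi)$ be the coordinates of the solution $P_\xi$; for $\xi=0$ this agrees with the notation of Remark \ref{rem:zeta0}. Since $Y\cdot\bu=\sech t+\zeta\tanh t$, relation \eqref{eq:Pxi} gives
\[
\zeta_\xi=\zeta_0+\xi\,(y\cdot\bu)\,\psi ,
\]
where $\psi$ is the solution of $\ddot\psi=(\nu^2-\Delta\sech^2t)\psi$ with $\psi=e^{-\nu t}(1+O(e^{-2t}))$ as $t\to+\infty$. The number
\[
y\cdot\bu=\frac{\sqrt{lk'}-\sq{kl'}}{\sqrt{l'(k+l)}}
\]
is nonzero because $d\neq0$. Since $\Delta<0$, the function $\psi$ is positive and strictly convex, so $\psi(0)>0$ and $\dot\psi(0)<0$. For the same reason, $\varphi(t)>0$ for $t>0$, and \eqref{eq:zeta0} gives $\zeta_0(0)\neq0$. Hence $\zeta_\xi(0)$ vanishes for exactly one value $\xi=\xi_*$, and $\xi_*\neq0$. Using $\dot\zeta(0)=-g-d\eta(0)$, we can write
\begin{equation}\label{eq:line}
\big(\zeta_\xi(0),\eta_\xi(0)\big)=\big(D_1(\xi-\xi_*),\ \eta_*+D_2(\xi-\xi_*)\big),\qquad D_1D_2\neq0 .
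\end{equation}

By \eqref{eq:limits}, a passage of type $i$ crosses $\{M_2=0\}$ transversely at a time close to $-\tau$, with $M$ near $\Gamma(0)$. It next crosses it at a time close to $\tau$, with $M$ near $\rho_i\Gamma(0)$. Let $Z^{\rm in}$ be the $(\zeta,\eta)$-coordinates of the first point. Let $Z^{\rm out}$ be those of the image of the second point under the symmetry $\rho_2\rho_i$. Both depend continuously on $(\tau,\xi_-,\xi_+)$. By Lemmas \ref{lem:transverse} and \ref{lem:passage},
\begin{equation}\label{eq:Z}
Z^{\rm in}=\big(\zeta_{\xi_-}(0),\eta_{\xi_-}(0)\big)+o(1),\qquad
Z^{\rm out}=\big(-\zeta_{\xi_+}(0),\eta_{\xi_+}(0)\big)+o(1).
\end{equation}

\emph{The choice of the level.} Restrict the amplitudes to $|\xi_\pm-\xi_*|\leq|\xi_*|/4$, and put $\kappa=\xi_*^2/l'$. The quantity $q$ in \eqref{eq:energy} then satisfies $|q|<2\kappa$, and
\[
q\leq\frac{(\xi_--\xi_+)^2}{4l'}\leq\frac{\kappa}{16}\quad\text{if } i=1,\qquad
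q\geq\frac{\xi_-\xi_+}{l'}\geq\frac{9\kappa}{16}\quad\text{if } i=3 .
\]
Fix $L$ so large that
\[
\frac{16}{k+l}e^{-2(1-\nu)L}<\frac\kappa8,\qquad \frac{16}{k+l}e^{2(1-\nu)L}>3\kappa ,
\]
and define $h$ by $2(h-H_\eps)=\eps W(\tau_\eps+L)\,\kappa/4$.

Consider the bracket in \eqref{eq:energy} for small $\eps$. At $\tau=\tau_\eps+L$, it is less than $\kappa/4$ for $i=1$ and greater than $\kappa/4$ for $i=3$. At $\tau=\tau_\eps-L$, it is greater than $\kappa$ for $i=1$ and negative for $i=3$. Since $W$ is decreasing, for both types we obtain
\begin{equation}\label{eq:signs}
\sigma_i(H-h)>0\ \text{ at }\tau=\tau_\eps-L,\qquad \sigma_i(H-h)<0\ \text{ at }\tau=\tau_\eps+L .
\end{equation}
Thus both types of passage are available at the same energy.

\emph{Concatenation.} Take any cyclic word $(i_r)_{r\in\mathbb Z/R\mathbb Z}$ in the letters $1$ and $3$. We look for passages $z_r=z(\,\cdot\,;i_r,\tau_r,\xi^r_-,\xi^r_+)$ such that
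\begin{equation}\label{eq:match}
H(z_r)=h,\qquad Z^{\rm in}_{r+1}=Z^{\rm out}_r\qquad\text{for all } r .
\end{equation}
Put $\delta^r_\pm=\xi^r_\pm-\xi_*$. By \eqref{eq:line} and \eqref{eq:Z},
\[
Z^{\rm in}_{r+1}-Z^{\rm out}_r=\big(D_1(\delta_-^{r+1}+\delta_+^r),\ D_2(\delta_-^{r+1}-\delta_+^r)\big)+o(1).
\]
So the second condition in \eqref{eq:match} is equivalent to a pair of equations $\delta_-^{r+1}+o(1)=0$ and $\delta_+^r+o(1)=0$. The terms $o(1)$ are continuous, and they are small uniformly in the word. Together with \eqref{eq:signs}, this verifies the hypotheses of the Poincar\'e--Miranda theorem on the box
\[
|\tau_r-\tau_\eps|\leq L,\qquad |\delta^r_\pm|\leq|\xi_*|/4\qquad(r\in\mathbb Z/R\mathbb Z).
\]
Hence \eqref{eq:match} has a solution for every word, once $\eps$ is below a bound that does not depend on the word.

A point of the cross-section is determined by $(H,\zeta,\eta)$. Therefore, suitable images of the passages $z_r$ under the symmetries $\rho_i\rho_j$ join into a single orbit in $\{H=h\}$. At its $r$-th approach to a saddle, this orbit leaves along one or the other of the two outgoing separatrices, according to the letter $i_r$.

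The closure of the union of these orbits and their symmetric images is compact and invariant. Each of its orbits crosses the four disjoint cross-sections at time intervals of at most $2(\tau_\eps+L)+2$, so it contains no equilibrium. Its Poincar\'e map has the full shift on two symbols as a factor. Hence every admissible order is realized, and the topological entropy is positive.
\end{proof}

In the elliptic case, we compare two families of ellipses. When their centres coincide, this is the familiar criterion for loops of a saddle-center \cite{Ler91,MHO92,GR97,YY19}. Here the integral $J$ also displaces the centres.

\begin{proof}[Proof of Proposition \ref{prop:centre}]
Bring the face to the normal form, and put $\omega^2=-k'l'>0$. Since $k'$ and $l'$ have opposite signs, $d\neq0$. So we can use $\mathbf z=(\zeta(0),\dot\zeta(0))$ as coordinates on $\Sigma$. On $\Lambda_\pm^\eps$ we have $X=O(\eps)$, so $H=\frac12\eps(w+Q(Y))+O(\eps^2)$. Lemma \ref{lem:periodic} therefore applies with $K_\pm=Q/2$. The form $Q$ is definite, and its level ellipses are invariant under $\rho_1$.

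As $t\to\pm\infty$ along $\Gamma$, we have $Y=\pm\zeta\bu+\eta\bn+o(1)$ and $\dot\zeta=\mp g\zeta-d\eta+o(1)$. It follows that
\[
Q(Y)=(\dot\zeta^2+\omega^2\zeta^2)/d+o(1).
\]
Consider the solution of the homogeneous part of \eqref{eq:PT} with initial data $\mathbf z$, and let
\[
\mathcal E(\mathbf z)=\lim_{t\to+\infty}(\dot\zeta^2+\omega^2\zeta^2)=E_{11}z_1^2+2E_{12}z_1z_2+E_{22}z_2^2 .
\]
This form is positive definite. With $\mathbf z_0=(\zeta_0(0),\dot\zeta_0(0))$, the curves $\gamma^s$ are the level ellipses of $\mathcal E(\mathbf z-\mathbf z_0)$. By Lemma \ref{lem:transverse}, the curve $\gamma^u$ at the same energy is the mirror image of $\gamma^s$ in the axis $z_1=0$.

At a point of this axis, an ellipse crosses its mirror image transversely if both partial derivatives of $\mathcal E(\mathbf z-\mathbf z_0)$ are nonzero there. Such a point exists unless
\begin{equation}\label{eq:degenerate}
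E_{12}=0\qquad\text{and}\qquad\zeta_0(0)=0 .
\end{equation}
It remains to exclude \eqref{eq:degenerate}.

If $E_{12}=0$, every real homogeneous solution has the same amplitude at $+\infty$ and at $-\infty$. This means that the equation $\ddot\zeta+(\omega^2+\Delta\sech^2t)\zeta=0$ is reflectionless. Its reflection probability is (see \cite[\S25]{LL77})
\[
\frac{\cos^2\big(\frac\pi2\sqrt{1+4\Delta}\big)}{\sinh^2\pi\omega+\cos^2\big(\frac\pi2\sqrt{1+4\Delta}\big)} .
\]
This vanishes only for $\Delta\in\{0,2,6,12,\dots\}$, so our hypothesis leaves only $\Delta=2$. In that case,
\[
\varphi(t)=\frac{\tanh t\cos\omega t+\omega\sin\omega t}{1+\omega^2}.
\]
Let $\Phi=\int_\R\sech t\cos\omega t\,dt=\pi\sech(\pi\omega/2)$. Integration by parts gives
\[
\int_\R\sech t\tanh t\sin\omega t\,dt=\omega\Phi,\qquad \int_\R\sech^3t\cos\omega t\,dt=\tfrac12(1+\omega^2)\Phi .
\]
Then \eqref{eq:zeta0} gives $\zeta_0(0)=\Phi/2\neq0$. So \eqref{eq:degenerate} never holds, and Lemma \ref{lem:periodic}(ii) applies.
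\end{proof}

We now prove Proposition \ref{prop:tops}, using the normal form \eqref{eq:SU}. For $\eps=0$, the equation for $U$ along $\Gamma$ is
\begin{equation}\label{eq:U}
\dot U=U\times(\beta_2\tanh t\;e_2+b\sech t\;\bv),
\end{equation}
where $\bv$ is a unit vector orthogonal to $e_2$ with $b\bv=(\beta_1s_1,0,\beta_3s_3)$. There are three cases. In the first, we use the limit considered by Veselov \cite{Ves83}, and \eqref{eq:U} is a two-level problem of Demkov--Kunike type \cite{DK69}.

\begin{proof}[Proof of Proposition \ref{prop:tops} for the case $\beta_2\neq0$, $b\neq0$]
On $\Lambda^\eps_\pm$ we have $2H=\pm\eps\beta_2U_2+O(\eps^2)$. Apply Lemma \ref{lem:periodic}, taking for $\gamma_\pm$ the equators $\{U_2=0\}$. Let $U^\pm$ be the solution of \eqref{eq:U} that tends to $e_2$ as $t\to\pm\infty$. The flow of \eqref{eq:U} consists of rotations. So $\gamma^s$ and $\gamma^u$ are the great circles orthogonal to $U^+(0)$ and $U^-(0)$. They cross transversely if the number $U^+\cdot U^-=\lim_{t\to+\infty}U_2^-(t)$ is not $\pm1$.

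Under the Hopf map, with $U_2=|\chi_1|^2-|\chi_2|^2$, equation \eqref{eq:U} lifts to
\[
i\dot\chi=-\frac12\begin{pmatrix}\beta_2\tanh t&b\sech t\\ b\sech t&-\beta_2\tanh t\end{pmatrix}\chi .
\]
Put $\chi_1=(\cosh t)^{i\beta_2/2}G$ and $s=(1+\tanh t)/2$, and eliminate $\chi_2$. We obtain the hypergeometric equation
\[
s(1-s)G''+\tfrac12(1-i\beta_2)(1-2s)G'+\tfrac14b^2G=0 .
\]
The solution $U^-$ corresponds to
\[
G={}_2F_1\Big(\frac{-i\beta_2+\sqrt N}{2},\frac{-i\beta_2-\sqrt N}{2};\frac{1-i\beta_2}{2};s\Big).
\]
By Gauss's summation formula and the reflection formula for the gamma function,
\[
G(1)=\frac{\cos(\pi\sqrt N/2)}{\cosh(\pi\beta_2/2)} .
\]
This is nonzero, because $N$ is not an odd square. Its modulus is less than $1$: for $N\geq0$ this is clear, and for $N<0$ it follows from $|N|=\beta_2^2-b^2<\beta_2^2$. Hence $U^+\cdot U^-=2|G(1)|^2-1\in(-1,1)$. Since $\rho_1$ preserves the equators, Lemma \ref{lem:periodic}(ii) applies.
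\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tops} for the case $\beta_2\neq0$, $b=0$]
Now $\beta_1=\beta_3=0$. The curves $\gamma^s$ and $\gamma^u$ of the previous case coincide, so we compute the next order. The spheres $\{S=\pm e_2\}$ are invariant for all $\eps$. Writing $U_1+iU_3=(1-U_2^2)^{1/2}e^{i\phi}$, we have near the equator
\[
\dot\phi=\beta_2S_2+O(\eps),\qquad \dot U_2=\eps\mu(1-U_2^2)\sin2\phi,\qquad \mu=\tfrac12(\alpha_1-\alpha_3)\neq0 .
\]
Take the level $2H=\eps^2(\alpha_1+\alpha_3)/4$. The periodic orbits $L_\pm$ in this level are given by
\[
U_2=\mp\frac{\eps\mu}{2\beta_2}\cos2\phi+O(\eps^2).
\]

Near $\Gamma$, use the coordinate $t$ defined by $S_2=\tanh t$. By smooth dependence on $\eps$, the manifolds $W^s(L_+)$ and $W^u(L_-)$ are graphs $U_2=\eps G^\pm(t,\phi)+O(\eps^2)$, with remainders estimated in $C^1$. Their invariance gives
\[
\partial_tG^\pm+\beta_2\tanh t\;\partial_\phi G^\pm=\mu\sin2\phi,\qquad
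G^\pm\to\mp\frac{\mu}{2\beta_2}\cos2\phi\quad\text{as } t\to\pm\infty .
\]
These conditions determine $G^\pm$, because the difference of two solutions is constant along characteristics. Hence
\[
G^\pm=\mu\operatorname{Im}\Big[\Big(\frac{\tanh t}{2i\beta_2}+g^\pm(t)\Big)e^{2i\phi}\Big],
\]
where $g^\pm(\pm\infty)=0$ and
\[
\dot g^\pm+2i\beta_2\tanh t\;g^\pm=\Big(1-\frac1{2i\beta_2}\Big)\sech^2t .
\]
Using the integrating factor $(\cosh t)^{2i\beta_2}$, we find
\[
g^-(0)-g^+(0)=\Big(1-\frac1{2i\beta_2}\Big)\int_\R(\sech t)^{2-2i\beta_2}dt
=\Big(1-\frac1{2i\beta_2}\Big)\mathrm B\big(1-i\beta_2,\tfrac12\big)\neq0 ,
\]
where $\mathrm B$ is the beta function. So $G^--G^+$ has simple zeros in $\phi$ at $t=0$. This gives a transverse heteroclinic orbit from $L_-$ to $L_+$. Its image under $\rho_1$ closes the cycle, and the Smale--Birkhoff theorem gives a horseshoe.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tops} for the case $\beta_2=0$]
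Here $0<b<1$ by \eqref{eq:N}. On $\Lambda^\eps_\pm$ we have $\dot U=O(\eps)$, so $\dot S=O(\eps^2)$. By \eqref{eq:SU}, this gives $S_j=-\eps\beta_jU_j/\alpha_j+O(\eps^2)$ for $j=1,3$. Therefore, on these spheres,
\[
4H=\eps^2K(U)+O(\eps^3),\qquad K(U)=h_1U_1^2+h_3U_3^2,\qquad h_j=\alpha_j-\beta_j^2/\alpha_j .
\]
We apply Lemma \ref{lem:periodic} with $r=2$. The components of a regular level of $K$ are two closed curves around one coordinate axis. Both are preserved by $\rho_1$, or both by $\rho_3$.

The flow of \eqref{eq:U} from $t=0$ to $t=\pm\infty$ is a rotation $R^{\pm1}$ about $\bv$ through the angle $\theta=\pi b/2\in(0,\pi/2)$. So it suffices to find a point at which $K\circ R$ and $K\circ R^{-1}$ take the same regular value and have independent differentials.

Let $(u_1,u_2,u_3)$ be the coordinates in an orthonormal basis $(\bv,e_2,\bv^\perp)$, and write $K=K_{11}u_1^2+2K_{13}u_1u_3+K_{33}u_3^2$. For a suitable sign of $\bv^\perp$, we have $K\circ R^{\pm1}=K_e\pm2\sin\theta\;u_2\ell$, where
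\begin{gather*}
\ell=K_{13}u_1+K_{33}\cos\theta\;u_3,\\
K_e=K_{11}u_1^2+2K_{13}\cos\theta\;u_1u_3+K_{33}(\cos^2\theta\;u_3^2+\sin^2\theta\;u_2^2).
\end{gather*}
Suppose that $\ell\not\equiv0$ and that $K_e$ is nonconstant on one of the great circles $\{u_2=0\}$, $\{\ell=0\}$. Then all but finitely many points of that circle have the required property. We check these two conditions.

If $\ell\equiv0$, then $\bv^\perp$ lies in the kernel of $K$, that is, $h_1\beta_3=h_3\beta_1=0$. If $\beta_3=0$, then $h_3=\alpha_3\neq0$, so $\beta_1=0$ and $b=0$, which is false. Likewise $\beta_1\neq0$. So $h_1=h_3=0$, and $b^2=\alpha_1^2s_1^2+\alpha_3^2s_3^2=1$, which is again false.

If $K_e$ is constant on $\{u_2=0\}$, then $K_{13}=0$ and $K_{11}=K_{33}\cos^2\theta$, with $K_{33}\neq0$. Then $\{\ell=0\}=\{u_3=0\}$. If $K_e$ is constant on this circle too, then $K_{11}=K_{33}\sin^2\theta$. Thus $b^2=1/4$ and $K_{11}=K_{33}/2$. It follows that $\bv$ is an eigenvector of $K$ and that $h_1\neq h_3$, so $\bv=\pm e_1$ or $\bv=\pm e_3$.

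If $\bv=\pm e_1$, then $\beta_3=0$ and $K_{33}=\alpha_3$, while
\[
K_{11}=\alpha_1+b^2(\alpha_3-\alpha_1)=\tfrac14(\alpha_3+3\alpha_1)<\tfrac12\alpha_3 .
\]
If $\bv=\pm e_3$, then similarly $K_{33}=\alpha_1$ and $K_{11}=\frac14(\alpha_1+3\alpha_3)>\frac12\alpha_1$. Both contradict $K_{11}=K_{33}/2$. Hence Lemma \ref{lem:periodic}(ii) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

For any four indices, the matrices supported on the corresponding rows and columns form a subalgebra $\so(4)$. It is invariant under \eqref{eq:son}, and the restricted system is \eqref{eq:so4}. Since the $\lambda_{ij}$ are distinct, Assumption \ref{as:2} holds for each of these subsystems. We show that Assumption \ref{as:1} holds for at least one of them. The algebraic step below is in the spirit of \cite{Hai84}.

Suppose that $m=0$ for every quadruple of indices $\{1,2,r,s\}$. Adding a constant to all $\lambda_{ij}$ preserves the form \eqref{eq:manakov}, so we may assume $\lambda_{12}=0$. Define
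\[
(t_1,y_1)=(0,0),\qquad (t_2,y_2)=(1,0),\qquad
t_r=\frac{\lambda_{2r}}{\lambda_{2r}-\lambda_{1r}},\quad y_r=\lambda_{1r}t_r\quad(r\geq3).
\]
Then $t_r\notin\{0,1\}$, and \eqref{eq:manakov} holds whenever $i\in\{1,2\}$.

For distinct $r,s\geq3$, apply \eqref{eq:mface} with $l=\lambda_{1r}$, $k=-\lambda_{2r}$, $l'=\lambda_{1s}$, $k'=-\lambda_{2s}$ and $w=\lambda_{rs}$. It gives
\[
0=m=(k+l)(k'+l')\big[(y_r-y_s)-\lambda_{rs}(t_r-t_s)\big].
\]
The first two factors are nonzero, so the bracket vanishes. If $t_r=t_s$, then $y_r=y_s$, and so $\lambda_{1r}=\lambda_{1s}$, which is excluded. Hence the $t_i$ are distinct and \eqref{eq:manakov} holds for all $i\neq j$. This contradicts the hypothesis. Theorem \ref{thm:A} therefore gives a compact invariant set of positive entropy.

Finally, suppose that all $\lambda_{ij}$ are positive. The vector field \eqref{eq:son} is homogeneous, so after a rescaling this set lies in $\{H=1/2\}$. Left translation of covectors to the identity maps the unit cotangent bundle of $SO(n)$ onto $\{H=1/2\}$. It makes the flow of \eqref{eq:son} a factor of the geodesic flow, up to the direction of time \cite{Arn66}. The topological entropy of the geodesic flow is at least that of its factor, and so it is positive. \qed

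\begin{thebibliography}{MHO92}

\bibitem[AvM82]{AvM82} M.~Adler and P.~van Moerbeke. The algebraic integrability of geodesic flow on $SO(4)$. \emph{Invent. Math.}, 67:297--331, 1982.

\bibitem[Arn66]{Arn66} V.~I.~Arnold. Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits. \emph{Ann. Inst. Fourier}, 16:319--361, 1966.

\bibitem[Bak24]{Bak24} S.~Bakrani. Dynamics near homoclinic orbits to a saddle in four-dimensional systems with a first integral and a discrete symmetry. arXiv:2411.02641, 2024.

\bibitem[BLT22]{BLT22} S.~Bakrani, J.~S.~W.~Lamb, and D.~Turaev. Invariant manifolds of homoclinic orbits and the dynamical consequences of a super-homoclinic: a case study in $\R^4$ with $\mathbb Z_2$-symmetry and integral of motion. \emph{J. Differential Equations}, 327:1--63, 2022.

\bibitem[DK69]{DK69} Yu.~N.~Demkov and M.~Kunike. Hypergeometric model for the two-state approximation in collision theory. \emph{Vestnik Leningrad. Univ. Fiz. Khim.}, 16, 1969.

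\bibitem[Fen71]{Fen71} N.~Fenichel. Persistence and smoothness of invariant manifolds for flows. \emph{Indiana Univ. Math. J.}, 21:193--226, 1971.

\bibitem[Fen77]{Fen77} N.~Fenichel. Asymptotic stability with rate conditions, II. \emph{Indiana Univ. Math. J.}, 26:81--93, 1977.

\bibitem[Fra75]{Fra75} W.~Frahm. \"Uber gewisse Differentialgleichungen. \emph{Math. Ann.}, 8:35--44, 1875.

\bibitem[GR97]{GR97} C.~Grotta Ragazzo. Irregular dynamics and homoclinic orbits to Hamiltonian saddle centers. \emph{Comm. Pure Appl. Math.}, 50:105--147, 1997.

\bibitem[Hai84]{Hai84} L.~Haine. The algebraic complete integrability of geodesic flow on $SO(N)$. \emph{Comm. Math. Phys.}, 94:271--287, 1984.

\bibitem[Kat80]{Kat80} A.~Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. \emph{Publ. Math. IH\'ES}, 51:137--173, 1980.

\bibitem[LL77]{LL77} L.~D.~Landau and E.~M.~Lifshitz. \emph{Quantum Mechanics: Non-relativistic Theory}. Pergamon, third edition, 1977.

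\bibitem[Ler91]{Ler91} L.~M.~Lerman. Hamiltonian systems with loops of a separatrix of a saddle-center. \emph{Selecta Math. Soviet.}, 10:297--306, 1991.

\bibitem[LY12]{LY12} Z.~Lian and L.-S.~Young. Lyapunov exponents, periodic orbits, and horseshoes for semiflows on Hilbert spaces. \emph{J. Amer. Math. Soc.}, 25:637--665, 2012.

\bibitem[LYZ15]{LYZ15} J.~Llibre, J.~Yu, and X.~Zhang. On polynomial integrability of the Euler equations on $\so(4)$. \emph{J. Geom. Phys.}, 96:36--41, 2015.

\bibitem[MPS01]{MPS01} A.~J.~Maciejewski, S.~I.~Popov, and J.-M.~Strelcyn. The Euler equations on Lie algebra $\so(4)$: an elementary approach to integrability condition. \emph{J. Math. Phys.}, 42:2701--2717, 2001.

\bibitem[Man76]{Man76} S.~V.~Manakov. Note on the integration of Euler's equations of the dynamics of an $n$-dimensional rigid body. \emph{Funct. Anal. Appl.}, 10:328--329, 1976.

\bibitem[MHO92]{MHO92} A.~Mielke, P.~Holmes, and O.~O'Reilly. Cascades of homoclinic orbits to, and chaos near, a Hamiltonian saddle-center. \emph{J. Dynam. Differential Equations}, 4:95--126, 1992.

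\bibitem[MF78]{MF78} A.~S.~Mishchenko and A.~T.~Fomenko. Euler equations on finite-dimensional Lie groups. \emph{Math. USSR Izv.}, 12:371--389, 1978.

\bibitem[Mos73]{Mos73} J.~Moser. \emph{Stable and Random Motions in Dynamical Systems}. Princeton University Press, 1973.

\bibitem[PS08]{PS08} S.~I.~Popov and J.-M.~Strelcyn. On rational integrability of Euler equations on Lie algebra $\so(4,\mathbb C)$. \emph{Israel J. Math.}, 163:263--283, 2008.

\bibitem[Shi67]{Shi67} L.~P.~Shilnikov. On a Poincar\'e--Birkhoff problem. \emph{Math. USSR Sb.}, 3:353--371, 1967.

\bibitem[Tur01]{Tur01} D.~Turaev. Multi-pulse homoclinic loops in systems with a smooth first integral. In \emph{Ergodic Theory, Analysis, and Efficient Simulation of Dynamical Systems}, pages 691--716. Springer, 2001.

\bibitem[Ves83]{Ves83} A.~P.~Veselov. On integrability conditions for the Euler equations on $\so(4)$. \emph{Dokl. Akad. Nauk SSSR}, 270:1298--1300, 1983.

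\bibitem[YY19]{YY19} K.~Yagasaki and S.~Yamanaka. Heteroclinic orbits and nonintegrability in two-degree-of-freedom Hamiltonian systems with saddle-centers. arXiv:1907.01161, 2019.

\end{thebibliography}

\end{document}
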